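\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\title[Triple point numbers of torus-covering knots]{Triple point numbers and knot groups\\ of torus-covering knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $b$ be a braid whose closure is a knot, and let $S_n$ be the torus-covering $T^2$-knot determined by $b$ and $n$ full twists. We determine all $b$ for which the triple point number of $S_n$ is bounded. For every other $b$, we show that along an arithmetic progression the triple point number grows linearly and the knot group is not classical. The progression is necessary in general, but not when the closure is hyperbolic. We also determine asymptotically the triple point numbers of torus-covering $T^2$-knots of degree three.
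\end{abstract}

\maketitle

\section{Introduction}

A {\it surface knot} is a closed connected oriented surface $S$ smoothly embedded in $\R^4$. Its {\it triple point number} $t(S)$ is the least number of triple points in a diagram of $S$. Nakamura \cite{N} introduced {\it torus-covering $T^2$-links}, which lie in a tubular neighborhood $D^2\times T$ of the standard torus $T$ and cover $T$ without branching. Such a link of degree $m$ is determined by two commuting $m$-braids $a$ and $b$, its {\it basis braids}, and is written $\cS_m(a,b)$. The full twist $\Delta^2$ is central, so every $m$-braid $b$ gives a sequence
\[
S_n=\cS_m(b,\Delta^{2n})\qquad(n\geq1).
\]
We study this sequence when the closure $K$ of $b$ is a knot, that is, when $S_n$ is connected.

Nakamura showed that $\cS_4(\sigma_1\sigma_3,\Delta^l)$ has a non-classical group for $l>1$. She also expressed the quandle cocycle invariants of $S_n$ through those of $K$, and deduced that $t(S_n)>0$ for $b=\sigma_1\sigma_2^p\sigma_3$ when the odd prime $p$ does not divide $n$ \cite[Theorems 3.2, 3.7, 5.2 and Corollary 5.6]{N}. For pure braids she later bounded $t(S_n)$ by triple linking numbers, and found exact values for some links with at least three components \cite{N2}. These numbers vanish for a connected surface. In the connected case there are estimates of the triple point cancelling number, which is at most $m-1$ \cite{N3}, and further computations with dihedral quandles \cite{BKN}. To our knowledge, no lower bound tending to infinity with $n$ was known for any $b$ whose closure is a knot.

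We decide for every such $b$ whether $t(S_n)$ is bounded (Theorem \ref{main}). Let $G$ be the group of $K$ and let $A\in G$ be the class of the braid axis. Then $t(S_n)$ is bounded if and only if some positive power of $A$ is conjugate to its inverse modulo the center of $G$. This can happen only if $K$ is trivial or a torus knot. In all other cases there are $d\geq 1$ and $c>0$ such that, for every multiple $n$ of $d$, the knot group of $S_n$ is not classical and
\[
cn\leq t(S_n)\leq 2(m-2)|b|\,n ,
\]
where $|b|$ is the word length. The restriction to multiples of $d$ cannot be removed (Proposition \ref{cable}). If $K$ is hyperbolic, however, the conclusions hold for all large $n$ (Theorem \ref{hyp}).

For pseudo-Anosov braids we give an explicit bound in terms of the Thurston norm (Theorem \ref{pA}). It is asymptotically sharp in degree three (Theorem \ref{three}). For example,
\[
\frac{t\bigl(\cS_3((\sigma_1\sigma_2^{-1})^k,\Delta^{2n})\bigr)}{4kn}\longrightarrow1
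\qquad(k,n\to\infty,\ 3\nmid k).
\]
We do not determine the exact values.

We use two methods. The first follows Satoh and Shima \cite{SS} in estimating $t(S)$ by a quandle cocycle, but our cocycles are bounded real cocycles on infinite quandles. They come from the chain map of Inoue and Kabaya \cite{IK}, which we apply not only to group cocycles but also to primitives of cup products. See \cite{Inoue} for a related chain map, and \cite{Kedra,SaSi} for bounded quandle cohomology in degree two. The second method is an inequality valid for all surface knots (Theorem \ref{short}). It is modeled on the description of triple linking numbers as intersection numbers of decker curves (see \cite{CKSS}), and we combine it with the argument of the 6-theorem of Agol \cite{Agol} and Lackenby \cite{Lack}.

Section \ref{s2} describes $S_n$ by surgery and gives the upper bounds. Section \ref{s3} constructs the cocycles, and Section \ref{s4} proves Theorem \ref{main}. Section \ref{s5} develops the second method and proves Theorems \ref{hyp}, \ref{pA} and \ref{three}.

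\section{Torus-covering knots}\label{s2}

In this section we fix notation and bound $t(S_n)$ from above. Throughout, $b$ is an $m$-braid ($m\geq2$) whose closure $K\subset S^3$ is a knot. Let $M$ be the exterior of $K$, let $G=\pi_1(M)$, and let $P\subset G$ be generated by the meridian $\mu$ and the longitude $\lambda$. Let $\phi:G\to\Z$ be the abelianization. The braid axis represents the product $A$ of the meridians of the $m$ initial arcs of $b$, so $\phi(A)=m$. Cohomology has real coefficients unless others are shown.

\begin{df}
The braid $b$ is {\it exceptional} if, for some $k\geq1$, the elements $A^k$ and $A^{-k}$ are conjugate in $G/Z(G)$, where $Z(G)$ is the center.
\end{df}

Since $\phi(A)\neq0$, this forces $Z(G)\neq1$, and then $K$ is trivial or a torus knot \cite{BZ}.

A {\it push-off} of a loop on a surface knot is any lift of it to the boundary of a tubular neighborhood.

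\begin{lem}\label{surgery}
The pair $(S^4,S_n)$ is obtained from $(S^3\times S^1,K\times S^1)$ by surgery on a circle representing $(A^{\pm n},1)\in G\times\Z$. Hence the knot group of $S_n$ is $G_n=G/[A^n,G]$, and $\pi_1(S_n)=\Z^2$ has a basis with push-offs $\lambda$ and $A^n$.
\end{lem}

\begin{proof}
Choose a point $\infty$ on the axis. Surgery on $\{\infty\}\times S^1$ turns $S^3\times S^1$ into $S^4$. Let $r_\theta$ be the rotation of $S^3$ about the core of the solid torus containing the closed braid. For the appropriate direction of rotation, the surface $\bigcup_\theta r_{n\theta}(K)\times\{\theta\}$ has basis braids $b$ and $\Delta^{2n}$, so it is $S_n$ by \cite[Lemma 2.8]{N}. The diffeomorphism $(x,\theta)\mapsto(r_{-n\theta}(x),\theta)$ takes this surface to $K\times S^1$. It takes $\{\infty\}\times S^1$ to a circle running $n$ times along the axis. The last assertion follows from van Kampen's theorem.
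\end{proof}

The word $\sigma_i\Delta^2$ can be changed into $\Delta^2\sigma_i$ using $2(m-2)$ Reidemeister moves of type III \cite[proof of Theorem 1.3]{N2}. So if $b=\Delta^{2k}w$ for a word $w$ of length $|w|$, then a diagram of $S_n$ in covering form over $T$ gives
\begin{equation}\label{upper}
t(S_n)\leq2(m-2)|w|\,n .
\end{equation}
If both basis braids are powers of one braid, then the surface is a spun or turned spun torus, with no triple points and a classical group \cite[Sections 2 and 3]{N}.

\begin{prop}\label{bounded}
If $b$ is exceptional, then $t(S_n)$ is bounded.
\end{prop}

\begin{proof}
Suppose that $sA^ks^{-1}=A^{-k}$ modulo $Z(G)$. Then $A^{2kj}=(A^{kj}sA^{-kj})s^{-1}$ modulo $Z(G)$ for all $j$. Hence there is $l$, independent of $n$, such that $A^n$ is the product of a central element and at most $l$ conjugates of $\mu^{\pm1}$.

Since $K$ is trivial or a torus knot, $Z(G)$ is generated by an orbit of a circle action on $(S^3,K)$. A diffeomorphism $(x,\theta)\mapsto(e^{ij\theta}\cdot x,\theta)$ of $(S^3\times S^1,K\times S^1)$ therefore removes the central factor from the circle in Lemma \ref{surgery}. Homotopic circles in a 4-manifold are isotopic, so we may take this circle to be a band sum of $c_0=\{\infty\}\times S^1$ with at most $l$ meridians. Retract the bands by an ambient isotopy. The circle becomes $c_0$, and the surface becomes $K\times S^1$ joined by tubes to at most $l$ linking 2-spheres of $c_0$.

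There are two framings of $c_0$. Thus every $S_n$ is obtained by attaching tubes to one of finitely many surface links. A thin tube along a generic arc adds no triple point to a diagram, and the result follows.
\end{proof}

\section{Bounded quandle cocycles}\label{s3}

In this section we construct real quandle 3-cocycles from a quotient of $G$, evaluate them on $S_n$, and show when they can be chosen bounded.

\subsection{Construction}
Let $\rho:G\to\Gamma$ be an epimorphism. Put $\bar P=\rho(P)$ and $Q=\bar P\backslash\Gamma$, and let $o\in Q$ be the trivial coset. For $y=o\gamma$ put $\hat y=\gamma^{-1}\rho(\mu)\gamma$. Then $x*y=x\hat y$ makes $Q$ a quandle. It is a quotient of the knot quandle $Q_K=P\backslash G$, so the diagram of $K$ has a natural $Q$-coloring.

A {\it $k$-chain} on $Q$ is a real linear combination of $(k+1)$-tuples, with the usual simplicial boundary $\partial$. We write $(\alpha,\beta)$ for concatenation, so that
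\[
\partial(\alpha,\beta)=(\partial\alpha,\beta)+(-1)^{\deg\alpha+1}(\alpha,\partial\beta),
\]
where the boundary of a point is the empty tuple. A {\it cochain} on $Q$ is always assumed to be $\Gamma$-invariant and to vanish on tuples with two equal adjacent entries. We use the Alexander--Whitney cup product.

Following \cite{IK}, put $J(x)=(x)$ and
\[
J(x_1,\dots,x_k)=(J',x_k)-(J',x_k)\hat x_k,\qquad J'=J(x_1,\dots,x_{k-1}).
\]
Every tuple in $J(x_1,\dots,x_k)$ ends with $x_k$. By invariance, every cochain vanishes on this chain when $k\geq2$. So for cochains $a$ and $a'$ of degrees $k-2\geq1$ and $2$,
\begin{equation}\label{cup}
\begin{split}
(a\cup a')&(J(x_1,\dots,x_k),o)\\
&=a(J')\bigl(a'(x_{k-1},x_k,o)-a'(x_{k-1}*x_k,x_k,o)\bigr)=0.
\end{split}
\end{equation}

\begin{lem}\label{cocycle}
Let $e,e'$ be 2-cocycles and $\Lambda$ a 3-cochain on $Q$ with $\delta\Lambda=e\cup e'$. Then $f(x,y,z)=\Lambda(J(x,y,z),o)$ is a quandle 3-cocycle, and $\sup|f|\leq4\sup|\Lambda|$.
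\end{lem}

\begin{proof}
The quandle boundary is given by $\partial_Q(x)=0$ and, for a $k$-tuple $(\mathbf x,z)$, by
\[
\partial_Q(\mathbf x,z)=(\partial_Q\mathbf x,z)+(-1)^k(\mathbf x-\mathbf x\hat z).
\]
Induction on $k\geq2$ gives $\partial J=-J\partial_Q$. For $\mathbf x\in Q^4$ we have $\Lambda(J\mathbf x)=0$, so by (\ref{cup})
\[
f(\partial_Q\mathbf x)=-\Lambda(\partial(J\mathbf x,o))=-(e\cup e')(J\mathbf x,o)=0.
\]
Further $J(x,x,z)=0$, and every tuple in $J(x,y,y)$ ends with $y,y$. Hence $f(x,x,z)=f(x,y,y)=0$. Finally, $J(x,y,z)$ has four terms.
\end{proof}

\subsection{The cocycle invariant of $S_n$}
Suppose that $\rho(A^n)=1$. Then the coloring of $K$ extends to $S_n$. Let $\Phi_f(S_n)\in\R$ be the signed sum of the values of $f$ at the triple points. It is an invariant of the colored surface \cite{CJKLS}, so
\begin{equation}\label{tbound}
|\Phi_f(S_n)|\leq t(S_n)\sup|f|.
\end{equation}
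We need two notions to compute it.

First, pull $e$ back to $G$ by $\gamma\mapsto o\gamma$. Since $H^2(G)=0$ and $H^1(G)=\R\phi$, the result is $\delta u$ for a unique invariant 1-cochain $u(\gamma_0,\gamma_1)=\psi(\gamma_1\gamma_0^{-1})$ with $\psi(\mu)=0$. The vanishing of $e$ on degenerate triples means that
\begin{equation}\label{psi}
\psi(\eta\gamma)=\psi(\gamma\eta)=\psi(\gamma)+\psi(\eta)\qquad\text{whenever }\rho(\eta)\in\bar P.
\end{equation}
Define $u'$ and $\psi'$ from $e'$ in the same way.

Second, let $\iota:(M,\partial M)\to(Y,Y')$ be a map of pairs. Let $e,e'$ be relative singular 2-cocycles on $(Y,Y')$, and suppose that $e\cup e'=\delta\Lambda$ and $\iota^*e=\delta u$ for relative cochains $\Lambda$ and $u$. We call
\[
\langle\iota^*\Lambda-u\cup\iota^*e',[M]\rangle
\]
the {\it Hopf number}. This is Steenrod's functional cup product \cite{Steenrod}. Note that $H^1(M,\partial M)=0$. If also $H^3(Y,Y')=0$, then the Hopf number depends only on the classes of $e$ and $e'$, and it is natural for maps between such pairs.

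Cochains on $Q$ give relative singular cochains on $(B\Gamma,B\bar P)$ as follows. Label the points of the universal cover equivariantly by $Q$, giving each component over $B\bar P$ its own coset, and evaluate on the labels of the vertices. This preserves coboundaries and cup products. The same applies to $Q_K$ and $(M,\partial M)$, and we choose the two labelings compatibly.

\begin{prop}\label{formula}
In the situation of Lemma \ref{cocycle}, suppose that $\rho(A^n)=1$. Then
\[
\Phi_f(S_n)=-\kappa\,\psi'(A^n)-mn\,H,
\]
where $\kappa=\pm\psi(\lambda)$ and $H$ depend neither on $n$ nor on the braid presenting $K$. If $e$ pulls back to zero in $H^2(M,\partial M)$, then $\kappa=0$ and $\pm H$ is the Hopf number for $(M,\partial M)\to(B\Gamma,B\bar P)$.
\end{prop}

\begin{proof}
For a crossing $r$ of $K$, let $\epsilon_r$ be its sign and $(s_r,t_r)$ its color. A color for the unbounded region determines a shadow coloring. Put
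\[
H=\sum_r\epsilon_rf(w_r,s_r,t_r),
\]
the shadow cocycle invariant, where $w_r$ is the color of the source region at $r$. Slide the diagram over, or under, a separate circle with any color. This shows that $H$ is unchanged when $\Gamma$ acts on the color of the unbounded region, or on the whole coloring (cf.\ \cite{IK}).

The proof of \cite[Theorem 5.2]{N} treats each coloring separately and does not use finiteness of the quandle. By the preceding paragraph its $mn$ shadow terms are all equal to $H$, and it gives
\begin{equation}\label{nak}
\Phi_f(S_n)=\sum_{j=1}^{mn}\sum_r\epsilon_rf(s_rg_{j-1},t_rg_{j-1},y_j)-mn\,H.
\end{equation}
Here $y_1,\dots,y_{mn}\in Q_K$ are the colors of the initial arcs of the successive full twists, $g_j=\hat y_1\cdots\hat y_j\in G$, and $g_{mn}=A^n$. Consider the 1-chains
\[
\zeta=\sum_r\epsilon_rJ(s_r,t_r),\qquad
\beta=\sum_j\bigl((y_j,o)g_{j-1}^{-1}-(y_j,o)g_j^{-1}\bigr)
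\]
on $Q$. We have $\partial\zeta=0$, since the terms $\epsilon_r(s_r*t_r-s_r)$ cancel along $K$. Since $y_jg_j^{-1}=y_jg_{j-1}^{-1}$, we also have $\partial\beta=o-oA^{-n}=0$. By invariance of $\Lambda$, the double sum in (\ref{nak}) is
\[
\Lambda(\zeta,\beta)=\Lambda(\partial(\zeta,o,\beta))=e(\zeta,o)\,e'(o,\beta).
\]

By (\ref{psi}), $u$ and $u'$ descend to $\langle\mu\rangle\backslash G$. Let $\tilde o$ be the trivial coset there. Lift $\beta$ by lifting the $y_j$, and lift $\zeta$ by lifting the colors of the under-arcs successively along $K$. The lifts satisfy
\[
\partial\tilde\beta=\tilde o-\tilde oA^{-n},\qquad \partial\tilde\zeta=\pm(\tilde o\lambda-\tilde o),
\]
where the sign depends only on the orientation conventions. Invariant cochains vanish on both lifts. Therefore
\[
\kappa:=e(\zeta,o)=u(\partial\tilde\zeta,\tilde o)=\pm\psi(\lambda),\qquad
e'(o,\beta)=-u'(\tilde o,\partial\tilde\beta)=-\psi'(A^n).
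\]
This proves the formula.

The pull-back of $e$ to $H^2(M,\partial M)\cong H^1(\partial M)/H^1(M)$ is represented by $\pm\psi|_P$. If it is zero, then $\psi(\lambda)=0$ and $u$ descends to $Q_K$. So $\Omega=\Lambda-u\cup e'$ is a cocycle on $Q_K$. By (\ref{cup}), $H$ is its value on $\sum_r\epsilon_r(J(w_r,s_r,t_r),o)$. The four terms at $r$ are the four tetrahedra at $r$ in the standard decomposition of the knot complement associated with the diagram \cite[Section 7.4]{IK}. Their vertices are the lower pole, the under-arc, the over-arc and the upper pole. Hence $H=\pm\langle\Omega,[M]\rangle$.
\end{proof}

\subsection{Boundedness}
If $\bar P$ is finite, then the cochains on $Q$ compute $H^*(\Gamma)$. Part (2) below is in the spirit of the vanishing theorems for bounded cup products in \cite{BM,AB}.

\begin{lem}\label{bdd}
Suppose that $\Gamma$ is word hyperbolic and $\bar P$ is finite.
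\begin{enumerate}[(1)]
\item Every class in $H^3(\Gamma)$ is represented by a bounded cocycle on $Q$.
\item Suppose that $H^3(\Gamma;V)=0$ for all $\R\Gamma$-modules $V$. Then any two classes in $H^2(\Gamma)$ have representatives $e,e'$ on $Q$ such that $e\cup e'=\delta\Lambda$ with $\Lambda$ bounded.
\end{enumerate}
\end{lem}

\begin{proof}
By Mineyev's theorem \cite{Min}, every class of degree at least two of a hyperbolic group, with coefficients in an isometric Banach module, has a bounded representative. Averaging over $\bar P$ in each variable and alternating, we obtain a bounded representative on $Q$. This proves (1).

In (2), the hypothesis shows that summation induces a surjection $H^2(\Gamma;\ell^1(Q))\to H^2(\Gamma)$. Choose a bounded equivariant alternating cocycle $(E_y)_{y\in Q}:Q^3\to\ell^1(Q)$ over the first class, and put $e=\sum_yE_y$. Choose $e'$ bounded, and put
\[
\Lambda(x_0,x_1,x_2,x_3)=\sum_{y\in Q}E_y(x_0,x_1,x_2)\,e'(y,x_2,x_3).
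\]
This is a bounded cochain. Since $\delta E_y=0$ and $\delta\bigl(e'(y,\cdot,\cdot)\bigr)=e'$, we have $\delta\Lambda=e\cup e'$.
\end{proof}

\section{Triple point numbers and knot groups}\label{s4}

In this section we prove the main theorem and show that its divisibility condition is necessary.

\begin{thm}\label{main}
Let $b$ be an $m$-braid whose closure is a knot, and put $S_n=\cS_m(b,\Delta^{2n})$.
\begin{enumerate}[(1)]
\item If $b$ is exceptional, then $t(S_n)$ is bounded.
\item Otherwise there are an integer $d\geq1$ and $c>0$ such that, for every positive multiple $n$ of $d$, we have
\[
cn\leq t(S_n)\leq2(m-2)|b|\,n,
\]
and the knot group of $S_n$ is not a classical knot group.
\end{enumerate}
\end{thm}

The proof uses group-theoretic Dehn filling. Let $\Gamma_0$ be finitely generated and hyperbolic relative to a finite family $\cP$ of residually finite subgroups. If an element of infinite order is not conjugate into a member of $\cP$, then the maximal virtually cyclic subgroup containing it can be added to $\cP$ \cite{Osin1}. Killing sufficiently deep finite index normal subgroups of the members of $\cP$ gives a word hyperbolic group $\Gamma$ \cite{Osin2,GM}. We call it a {\it filling} of $(\Gamma_0,\cP)$. By the excision theorem of Petrosyan and Sun \cite{PS}, the quotient map induces an isomorphism in relative cohomology. The images of the members of $\cP$ are finite, so
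\begin{equation}\label{exc}
H^i(\Gamma;V)\cong H^i(\Gamma_0,\cP;V)\qquad(i\geq2)
\end{equation}
for every $\R\Gamma$-module $V$.

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{bounded}, and the upper bound is (\ref{upper}). Suppose that $b$ is not exceptional. Then $K$ is non-trivial. We will find $\rho:G\to\Gamma$ such that $\rho(A)$ has finite order $d$, and a bounded cocycle $f$ as in Lemma \ref{cocycle} with $\Phi_f(S_d)\neq0$. Proposition \ref{formula} and (\ref{psi}) give $\Phi_f(S_{kd})=k\Phi_f(S_d)$, so the lower bound then follows from (\ref{tbound}). We distinguish three cases according to the JSJ decomposition of $M$.

\smallskip
{\bf Case 1: there is a hyperbolic piece $W$.}
Push $W$ into the interior of $M$, and let $\cP$ consist of the fundamental groups of the components of $M-W$. They are residually finite \cite{Hempel}, and $G$ is hyperbolic relative to them \cite{Dah}. If $A$ is not conjugate into one of them, add the maximal cyclic subgroup containing $A$. In either case $H^3(G,\cP)$ maps onto $H^3(W,\partial W)\cong H^3(M,\partial M)$.

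Let $\Gamma$ be a filling of $(G,\cP)$. Then $\bar P$ is finite and $\rho(A)$ has finite order. By (\ref{exc}) and Lemma \ref{bdd}(1), there is a bounded cocycle $\Lambda$ on $Q$ which does not vanish on $[M]$. Taking $e=e'=0$ in Proposition \ref{formula}, we get $\Phi_f(S_d)=-mdH\neq0$.

\smallskip
{\bf Case 2: there are at least two pieces $U_i$, all Seifert fibered.}
Each $U_i$ is a torus knot space, a cable space or a composing space, and the fibers on the two sides of a JSJ torus are not parallel \cite{JS}. Collapse each boundary circle of the base of $U_i$ to a cone point of order 7. The result is a hyperbolic orbifold $O_i$ whose underlying space is a sphere.

Let $\Gamma_i$ be the quotient of $\pi_1(U_i)$ by the seventh powers of all elements of its boundary tori. Killing only the seventh power of one section curve on each torus gives a Seifert orbifold over $O_i$, in which the fiber has infinite order. Hence $\Gamma_i$ is a central extension of $\pi_1(O_i)$ by $\Z/7$. Each boundary torus has image $(\Z/7)^2$, which is the stabilizer of a point of $\mathbb H^2$.

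Amalgamating the $\Gamma_i$ along these finite groups gives a word hyperbolic quotient $\Gamma_0$ of $G$. It acts properly on a tree of hyperbolic planes glued at points, so $H^3(\Gamma_0;V)=0$ for all $\R\Gamma_0$-modules $V$. The orbit space $X$ is a tree of spheres, one for each piece. Let $\pi:(M,\partial M)\to(X,x_0)$ collapse the fibers and the boundary tori of all pieces. It factors through $(B\Gamma_0,BP_0)$, where $P_0$ is the finite image of $P$.

If $A$ has finite order in $\Gamma_0$, put $\Gamma=\Gamma_0$. Otherwise let $\Gamma$ be a filling along the maximal virtually cyclic subgroup containing $A$. By (\ref{exc}), $H^3(\Gamma;V)=0$ for all $V$, and $H^2(\Gamma)\to H^2(\Gamma_0)$ is onto. By Lemma \ref{bdd}(2), Proposition \ref{formula} and naturality, it suffices to find $e,e'\in H^2(X)$ such that $\pi^*e=0$ and the Hopf number for $\pi$ is non-zero.

Let $\omega_i$ be a 2-form of integral one supported in a small disk of regular points of $O_i$. There are at least two pieces and $H^2(M,\partial M)=\R$. So some non-zero combination $e=\sum c_i\omega_i$ satisfies $\pi^*e=du$, where $u$ is a 1-form vanishing near $\partial M$. The integral of $u$ along a regular fiber of $U_i$ is a constant $a_i$, because $du$ vanishes on vertical annuli. Since $e\wedge\omega_i=0$, the Hopf number of $(e,\omega_i)$ is
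\[
-\int_Mu\wedge\pi^*\omega_i=\pm a_i .
\]
Suppose that all $a_i$ vanish. On each JSJ torus, $u$ is closed and has zero period on two independent fibers, so it is exact there. Let $F_i\subset U_i$ be a horizontal surface, of degree $k_i\neq0$ over the base. Then $k_ic_i=\int_{F_i}du=\int_{\partial F_i}u=0$ for all $i$, a contradiction. Thus some $e'=\omega_i$ is as required.

\smallskip
{\bf Case 3: $K$ is the $(p,q)$-torus knot, $p>1$.}
Let $h$ be the generator of $Z(G)$ with $\phi(h)=p|q|$. The group $\Gamma_0=G/Z(G)=\Z/p*\Z/q$ is a Fuchsian lattice with one cusp group $\langle\mu\rangle$. Since $b$ is not exceptional, $A$ has infinite order in $\Gamma_0$ and lies in no infinite dihedral subgroup. Let $\cP$ consist of $\langle\mu\rangle$ and, unless $A$ is parabolic, of the maximal cyclic subgroup containing $A$. Let $\Gamma$ be a filling, obtained by killing one non-trivial element $\nu_i$ in each member of $\cP$. Since $H^1(\Gamma_0)=H^2(\Gamma_0)=0$, (\ref{exc}) gives $\dim H^2(\Gamma)=\#\cP$.

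For a 2-cocycle $e$ on $Q$ put $\bar\psi=\psi-\psi(h)\phi/\phi(h)$. By (\ref{psi}), $\bar\psi$ descends to $\Gamma_0$, and it is a conjugation invariant homomorphism on the kernel of $\Gamma_0\to\Gamma$. If all $\bar\psi(\nu_i)$ vanish, then $\bar\psi$ descends to $\Gamma$ and $[e]=0$. So the linear map $[e]\mapsto(\bar\psi(\nu_i))_i$ is injective, and hence bijective. Choose $[e]$ with all $\bar\psi(\nu_i)\neq0$. Then
\[
\bar\psi(A^d)\neq0,\qquad\psi(\lambda)=\bar\psi(\lambda)=\pm pq\,\bar\psi(\mu)\neq0 .
\]
By (\ref{exc}), Lemma \ref{bdd}(2) applies. We take $[e']=[e]$, so that $\psi'=\psi$ on $\rho^{-1}(\bar P)$.

To find $H$, use the braid $b_0=(\sigma_1\cdots\sigma_{p-1})^q$, whose axis element satisfies $A_0^{|q|}=h$. Both basis braids of $\cS_p(b_0,\Delta^{2|q|})$ are powers of $\sigma_1\cdots\sigma_{p-1}$, so its cocycle invariant is zero. Proposition \ref{formula} gives $\phi(h)H=-\kappa\psi(h)$. Returning to $b$, we obtain $\Phi_f(S_d)=-\kappa\bar\psi(A^d)\neq0$.

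\smallskip
{\bf The knot group.}
Let $d$ divide $n$, and suppose that $G_n$ is classical. It has the non-trivial central element $A^n$, so it is $\Z$ or a torus knot group \cite{BZ}. Its quotient by any non-trivial central subgroup is then virtually free. In particular $G'=G_n/\langle A^n\rangle$ is virtually free, and the image $P'$ of $P$ is virtually cyclic. Hence
\[
H^3(G',P')=0,\qquad\dim H^2(G',P')\leq1 .
\]
Since $\rho$ factors through $G'$, this contradicts $H\neq0$ in Case 1.

In Case 2, $\pi^*\omega_i$ is Poincar\'e dual to the fiber of $U_i$. For the piece containing $\partial M$, this fiber is a meridian or a cabling slope, so it is non-zero in $H_1(M)$. Thus $H^2(G',P')\to H^2(M,\partial M)$ is non-zero, and therefore injective. So $e$ is already exact on $(G',P')$, and the Hopf number is the value of a class in $H^3(G',P')=0$. This is again a contradiction.

In Case 3, $\rho$ factors through the virtually free group $G_n/\langle A^n,h\rangle$, on which $e$ has a primitive. Since $H^1(\Gamma_0)=0$, this primitive pulls back to $\bar\psi$. Hence $\bar\psi(A^n)=0$, a contradiction.
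\end{proof}

\begin{cor}
The conclusion of Theorem \ref{main}(2) holds for every braid whose closure is a knot other than the trivial knot and the torus knots. It also holds for the 4-braid $\sigma_1\sigma_2^p\sigma_3$, for every odd $p\geq3$.
\end{cor}

\begin{proof}
Only the last braid needs an argument. Write $p=2k+1$. Then
\[
G=\langle x,y\mid(xy)^kx=(yx)^ky\rangle,\qquad A=x^2y^2 .
\]
The assignment $x\mapsto sv$, $y\mapsto vs$ maps $G$ onto the centerless group $\langle s,v\mid s^2,v^p\rangle$, and sends $A$ to a conjugate of $(sv^2)^2$. Since $v^2\neq v^{-2}$, no positive power of this cyclically reduced word is conjugate to its inverse.
\end{proof}

\begin{prop}\label{cable}
There is a non-exceptional 4-braid $b$ such that $t(S_n)=0$ and $G_n$ is classical for all $n\equiv1\pmod3$.
\end{prop}

\begin{proof}
Let $b$ be any 2-cable of the 2-braid $\sigma_1^3$ whose closure is a knot. The closure is a satellite knot, so $b$ is not exceptional. The surface $S_n$ is an unbranched double covering of $S'=\cS_2(\sigma_1^3,\sigma_1^{2n})$, lying in a tubular neighborhood of $S'$.

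By \cite[Corollary 2.9]{N}, a pair of exponents $(i,j)$ may be replaced by $(-j,i)$ or $(i,j\pm2i)$ without changing the surface knot. If $n\equiv1\pmod3$, then
\[
(3,2n)\sim(3,2)\sim(-2,3)\sim(-2,-1)\sim(1,-2)\sim(1,0).
\]
So $S'$ is the spun torus of the trivial knot, which is equivalent to $T$. Hence $S_n$ is equivalent to a torus-covering knot of degree two, whose basis braids are both powers of $\sigma_1$.
\end{proof}

\section{Decker sets and hyperbolic estimates}\label{s5}

In this section we bound the triple point number of any surface knot in terms of its peripheral subgroup. We apply the bound to hyperbolic knots, to pseudo-Anosov braids, and finally to degree three.

\subsection{An inequality for surface knots}
For a loop $\gamma$ on a surface knot $S$, let $\|\gamma\|$ be the least $s$ such that some push-off of $\gamma$ is a product of $s$ conjugates of $\mu^{\pm1}$ in the knot group. We call $\xi\in H^1(S)$ {\it short} if $|\xi(\gamma)|\leq\|\gamma\|$ for all $\gamma$.

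\begin{thm}\label{short}
If $\xi,\eta\in H^1(S)$ are short, then $t(S)\geq|\langle\xi\cup\eta,[S]\rangle|$.
\end{thm}

\begin{proof}
Take a diagram with $t(S)$ triple points. Let $D^-$ and $D^+$ be the lower and upper decker sets, that is, the closures of the sets of points of $S$ lying below and above another point of $S$. They are finite graphs, and the branch points are vertices of degree one in each. Away from the branch points, $D^-$ and $D^+$ meet exactly once for each triple point, transversely on its middle sheet.

Let $\gamma$ be a generic loop crossing $D^-$ in $s$ points. Push it slightly upward, then lift it to a great height and contract it there. We obtain a disk, bounded by a push-off, which meets $S$ transversely in $s$ points. Hence $|\xi(\gamma)|\leq\|\gamma\|\leq s$.

In the universal cover of $S$, let $\operatorname{dist}(x,y)$ be the least number of times a generic path from $x$ to $y$ crosses the preimage of $D^-$. Fix a generic point $x_0$ and put
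\[
F(x)=\inf_{\gamma\in\pi_1(S)}\bigl(\xi(\gamma)+\operatorname{dist}(\gamma x_0,x)\bigr).
\]
This is finite by the preceding paragraph. It is constant on complementary regions, jumps by at most one across an edge, and satisfies $F(\gamma x)=F(x)+\xi(\gamma)$. So its jumps define a real 1-cycle on $D^-$, Poincar\'e dual to $\xi$, with coefficients in $[-1,1]$. An edge ending at a branch point has coefficient zero.

Likewise $\eta$ is dual to such a cycle on $D^+$. The intersection number of the two cycles is at most $t(S)$ in absolute value.
\end{proof}

\subsection{Planar surfaces}
Let $N$ be a hyperbolic link exterior. Let $Y$ be either $\partial N$, or the disjoint union of $\partial N$ and a circle mapped onto a primitive closed geodesic. In the second case we regard $(N,Y)$ as a pair by means of the mapping cylinder. Fix a component $Y_0$ of $Y$ and a subgroup $R\subset\pi_1(Y_0)$.

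A {\it planar surface} is a map $(\Sigma,\partial\Sigma)\to(N,Y)$, where $\Sigma$ is compact, connected, oriented and of genus zero. A boundary circle is {\it filled} if it is null-homotopic or represents an element of $R$ in $Y_0$. Let $a(\Sigma)$ be the number of unfilled circles. We call $\Sigma$ {\it essential} if $\chi(\Sigma)<0$, no non-contractible simple loop in $\Sigma$ is null-homotopic in $N$, and no essential simple arc is homotopic into $Y$ relative to its endpoints.

\begin{lem}\label{planar}
Let $\nu$ be a seminorm on $H_2(N,Y;\R)$ and let $\varepsilon<1$. Suppose that every essential $\Sigma$ satisfies $\nu([\Sigma])\leq|\chi(\Sigma)|$ and has at most $\varepsilon|\chi(\Sigma)|$ filled circles. Then every planar surface satisfies
\[
a(\Sigma)\neq1,\qquad(1-\varepsilon)\,\nu([\Sigma])\leq\max\{a(\Sigma)-2,0\}.
\]
\end{lem}

\begin{proof}
Write $a=a(\Sigma)$, and use induction on the number of boundary circles. Suppose that there are at most two. The manifold $N$ is aspherical, and the groups of the components of $Y$ form a malnormal family of subgroups. So $\Sigma$ can be homotoped into $Y$, whence $[\Sigma]=0$ and $a\in\{0,2\}$.

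If $\Sigma$ is essential, then $a-2\geq(1-\varepsilon)|\chi(\Sigma)|$, which gives both claims. Otherwise compress $\Sigma$ along a loop or an arc. This preserves the homology class, and each resulting component has fewer boundary circles.

Suppose that we use an arc joining two different circles. They are replaced by their sum. If one of them is filled, then $a$ is unchanged. If neither is, then $a\geq2$ and $a$ decreases. In both cases the claims follow by induction.

In the remaining cases we obtain two components, with $a_1$ and $a_2$ unfilled circles. If $a_1+a_2=a$, the claims follow by induction. Otherwise one circle has been split into two unfilled circles, one on each component. Then $a_1,a_2\geq2$ by induction, and $(a_1-2)+(a_2-2)\leq a-2$. The claims follow again.
\end{proof}

We write elements of $\pi_1(S_n)$ as $(k,j)$ in the basis of Lemma \ref{surgery}. If $\|(k,j)\|=s$, then for some $i$ we have the following relation in $G$:
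\begin{equation}\label{relation}
\parbox{0.8\textwidth}{$\lambda^k\mu^iA^{nj}$ is a product of $s$ conjugates of $\mu^{\pm1}$ and of conjugates of $A^{\pm n}$, the latter having exponent sum zero.}
\end{equation}

\begin{thm}\label{hyp}
If $K$ is hyperbolic, then there is $c>0$ such that $t(S_n)\geq cn$ and $G_n$ is not classical for all sufficiently large $n$.
\end{thm}

\begin{proof}
Suppose first that $A$ is parabolic. By Thurston's Dehn surgery theorem \cite{Th}, for large $n$ the group $\Gamma=G_n/\langle A^n\rangle$ is that of a closed hyperbolic 3-orbifold, whose volume $V_n$ tends to the volume of $M$. It is not virtually free, so $G_n$ is not classical, as in the proof of Theorem \ref{main}. An endpoint of the axis of $\bar P$ defines an equivariant map $Q\to\partial\mathbb H^3$. Let $\Lambda$ be the signed volume of an ideal tetrahedron, which is bounded by the volume $v_3$ of the regular one. Proposition \ref{formula} with $e=e'=0$ gives $|H|=V_n$. Hence $t(S_n)\geq mnV_n/4v_3$.

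Now suppose that $A$ is loxodromic. Take $N=M$, let $Y_0$ be the primitive geodesic covered by $A$, and let $R=\langle A^n\rangle$. The coefficients of $\lambda$ and $A$ in the boundary identify $H_2(M,Y;\R)$ with $\R^2$. We claim that there is $C>0$ with the following property. If $\Sigma$ is essential, its boundary has $\lambda$-coefficient $k$, and its circles on $Y_0$ have $A$-coefficients $j_1,j_2,\dots$, then
\begin{equation}\label{area}
|k|+\sum|j_i|\leq C|\chi(\Sigma)|.
\end{equation}

Straighten an ideal triangulation of $\Sigma$, spun around the circles on $Y_0$ (cf.\ \cite[Lemma 4.1]{Agol}). No edge degenerates, since $\Sigma$ is essential. We get a hyperbolic metric of area $2\pi|\chi(\Sigma)|$, with cusps and geodesic boundary, for which the map does not increase lengths. Choose a horocusp of $M$ disjoint from the geodesic. As in \cite[Theorem 5.1]{Agol}, the total length of the slopes of $\Sigma$ on this horocusp is at most the area. This bounds $|k|$.

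Next choose an arc $I\subset Y_0$ and $r>0$ such that the points over $I$ on one lift of the geodesic are at distance at least $2r$ from all other lifts. Consider the perpendicular to $\partial\Sigma$ at a point over $I$. It minimizes the distance to $\partial\Sigma$ up to length $r$. Otherwise two minimizing perpendiculars would form an essential simple arc of length less than $2r$, and this arc would be homotopic into $Y_0$. These perpendiculars are therefore disjoint up to length $r$. So the area is at least $r\cdot\operatorname{length}(I)\sum|j_i|$, which proves (\ref{area}).

For $n\geq2C$, Lemma \ref{planar} now applies with $\nu(k,j)=(|k|+|j|)/C$ and $\varepsilon=1/2$. The relation (\ref{relation}) gives a planar surface in the class $(k,nj)$ with $a(\Sigma)\leq s+1$. Thus
\[
\|(k,j)\|\geq(|k|+n|j|)/2C .
\]
The classes $k/2C$ and $nj/2C$ are short, and Theorem \ref{short} gives $t(S_n)\geq n/4C^2$. The same inequality shows that $\mu,\lambda,A^n$ generate $\Z^3$ in $G_n$. A classical knot group has cohomological dimension at most two, so $G_n$ is not classical.
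\end{proof}

\subsection{Explicit estimates}
Let $b$ be pseudo-Anosov. Then the exterior $N$ of the union of $K$ and the axis is hyperbolic. Let $\mu_A$ and $\lambda_A$ be the meridian and longitude of the axis. Let $\ell$ be the least length of a non-trivial element of $R=\langle\mu_A,\lambda_A^n\rangle$ on the maximal cusp of the axis.

The coefficients of $\lambda$ and $\lambda_A$ in the boundary identify $H_2(N,\partial N;\R)$ with $\R^2$. Let $\nu$ be the Thurston norm, and put
\[
\omega(b)=\max\bigl\{|\det(\alpha,\beta)|\ ;\ \alpha,\beta\in(\R^2)^*,\ |\alpha|\leq\nu,\ |\beta|\leq\nu\bigr\}.
\]
This is positive, because $\nu$ is a norm.

\begin{thm}\label{pA}
If $\ell>6$, then the peripheral subgroup of $S_n$ is $\Z^3$, so that $G_n$ is not classical, and
\[
t(S_n)\geq\Bigl(1-\frac6\ell\Bigr)^2\omega(b)\,n .
\]
\end{thm}

\begin{proof}
Take $Y=\partial N$ and let $\Sigma$ be essential. By Gabai's theorem \cite[Corollary 6.18]{Gabai}, the singular and embedded Thurston norms agree, so $\nu([\Sigma])\leq|\chi(\Sigma)|$. The circles of $\Sigma$ on the cusp of the axis have total length at most $6|\chi(\Sigma)|$. This is \cite[Theorem 5.1]{Agol}, whose proof allows further punctures in other cusps; see also \cite{Lack}. Hence Lemma \ref{planar} applies with $\varepsilon=6/\ell$.

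The relation (\ref{relation}) lifts to $\pi_1(N)$ after inserting conjugates of $\mu_A^{\pm1}$. It gives a planar surface in the class $(k,nj)$ with $a(\Sigma)\leq s+1$. Therefore
\[
\|(k,j)\|\geq(1-6/\ell)\,\nu(k,nj).
\]
This proves the first assertion. It also shows that $(k,j)\mapsto(1-6/\ell)\alpha(k,nj)$ is short whenever $|\alpha|\leq\nu$. Now apply Theorem \ref{short}.
\end{proof}

Finally let $S=\cS_3(a_1,a_2)$ be any torus-covering $T^2$-knot of degree three. If $\langle a_1,a_2\rangle$ is cyclic, then $t(S)=0$. Otherwise it has a basis $b,\Delta^{2n}$ with $n\geq1$, because abelian subgroups of $B_3/\langle\Delta^2\rangle=PSL_2(\Z)$ are cyclic. The closure of $b$ is a knot, so $b$ is not parabolic in $PSL_2(\Z)$. After conjugation, therefore,
\[
b=\Delta^{2k}w,\qquad w=\sigma_1^{p_1}\sigma_2^{-q_1}\cdots\sigma_1^{p_s}\sigma_2^{-q_s}\qquad(p_i,q_i>0),
\]
and $b$ is pseudo-Anosov.

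\begin{thm}\label{three}
In this notation, suppose that $\varepsilon=\max\{6/n,\,66/s\}<1$. Then
\[
(1-\varepsilon)^2\cdot2n|w|\leq t(S)\leq2n|w| .
\]
In particular, $t(S)/(2n|w|)\to1$ as $n,s\to\infty$, uniformly in $k$, $p_i$ and $q_i$.
\end{thm}

\begin{proof}
A change of basis of $\langle a_1,a_2\rangle$ is induced by a diffeomorphism $\mathrm{id}\times g$ of $D^2\times T$. It preserves diagrams in covering form. It also preserves the knot group with its peripheral structure, since that group is obtained from $\pi_1(D^2\times T-S)$ by killing $\pi_1(\{x\}\times T)$ for a point $x\in\partial D^2$ \cite[proof of Proposition 3.1]{N}. Our two bounds use only these data, so we may assume that $S=S_n$. The upper bound is then (\ref{upper}).

On the maximal cusp of the axis, every slope transverse to the fibers has length at least $8\sqrt3\,s/147>s/11$ \cite[Theorem 4.7]{FKP}. The remaining slope $\lambda_A$ has length at least one, as does any slope on a maximal cusp. Thus $\ell\geq\min\{n,s/11\}$, that is, $6/\ell\leq\varepsilon$. By Theorem \ref{pA}, it remains to show that $\omega(b)\geq2|w|$.

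The Alexander polynomial of $N$ is $\det(I-zB(b))$, where $B$ is the reduced Burau representation and $z$ corresponds to $\mu_A$ \cite{Morton}. Writing $-v$ for the variable corresponding to $\mu$, we have
\[
B(\sigma_1)=\begin{pmatrix}v&1\\0&1\end{pmatrix},\qquad
B(\sigma_2^{-1})=\begin{pmatrix}1&0\\1&v^{-1}\end{pmatrix},\qquad
B(\Delta^2)=-v^3I .
\]
Put $p=\sum p_i$ and $q=\sum q_i$. No cancellation occurs in the product $B(w)$, so its trace contains $v^p$ and $v^{-q}$. Its determinant is $v^{p-q}$. Hence the Alexander polynomial has non-zero terms with exponents
\[
(0,0),\quad(3k+p,1),\quad(3k-q,1),\quad(6k+p-q,2).
\]
By McMullen's inequality \cite{Mc}, the difference of any two exponents, regarded as a linear form on $\R^2$, is bounded by $\nu$. Taking $\alpha=(p+q,0)$ and $\beta=(6k+p-q,2)$, we obtain $\omega(b)\geq2(p+q)=2|w|$.
\end{proof}

\end{document}
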